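\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\End}{\mathcal{E}nd\,}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ord}{ord}

\title[A GV type formula in every genus]{Stable pairs on local curves in Calabi--Yau 4-folds: a Gopakumar--Vafa type formula in every genus}
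\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a Calabi--Yau 4-fold which is the total space of three line bundles on a curve of genus $g$. We show that its connected equivariant stable pair invariants vanish in Euler characteristic $n>1-g$. For $n=1-g$ we express them through genus $g$ Gromov--Witten invariants, by a multiple cover formula whose coefficients are Ramanujan sums. For $g=0,1$ this extends the local curve theorems of Cao--Maulik--Toda to all degrees and all line bundles. For $g\geqslant2$ it is a Gopakumar--Vafa type formula in negative virtual dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Klemm and Pandharipande \cite{KP} extracted Gopakumar--Vafa (GV) type invariants of genus $0$ and $1$ from the Gromov--Witten (GW) theory of a Calabi--Yau (CY) 4-fold. Cao, Maulik and Toda \cite{CMT} conjectured formulae relating them to stable pairs of Euler characteristic $1$ and $0$. Cao \cite{Cao} treated local $\PP^2$. Karpov and Thimm \cite{KT} have proved the conjectures for all projective CY 4-folds, with a correction for divisor insertions, by adapting the method of Pardon \cite{Pa}.

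Genus $g$ stable maps have virtual dimension $1-g$, and stable pairs of Euler characteristic $n$ have virtual dimension $n$. This is why only two genera appear on a projective 4-fold. When a torus acts, classes of negative virtual dimension give non-zero invariants, and one can ask for a GV type formula in every genus. We prove one for local curves.

\subsection{GV type invariants of local curves}
Let $C$ be a smooth connected projective curve of genus $g$, and let
\[
X=\Tot_C(L_1\oplus L_2\oplus L_3),\qquad L_1\otimes L_2\otimes L_3\cong\omega_C,\qquad l_a=\deg L_a .
\]
The torus $T=(\C^*)^3$ scales the fibres. Its subtorus $T_0=\{t_1t_2t_3=1\}$ preserves the CY form and has equivariant parameters $\lambda_1+\lambda_2+\lambda_3=0$. Let $P_{n,d}$ be the $T_0$-equivariant stable pair invariant of class $d[C]$ and Euler characteristic $n$, with the orientation fixed in Section \ref{sec:def}. Let $\GW_{g,d}$ be the connected equivariant GW invariant whose genus is that of $C$. Set
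\[
Z=1+\sum_{d\geqslant1}Z_d\,q^d,\quad Z_d=\sum_nP_{n,d}\,y^n,\quad \GW_g(q)=\sum_{d\geqslant1}\GW_{g,d}\,q^d,\quad E=\prod_a\lambda_a^{g-1-l_a}.
\]
Following \cite{KP}, for $g=0$ and $g=1$ respectively, GV type invariants are defined by
\[
\GW_0(q)=\sum_{d,r\geqslant1}n_{0,d}\,r^{-3}q^{dr},\qquad
\GW_1(q)=\sum_{d,r\geqslant1}n_{1,d}\,\frac{\sigma(r)}{r}\,q^{dr},\qquad \sigma(r)=\sum_{i|r}i .
\]
No genus zero correction occurs for $g=1$, as $X$ then contains no complete rational curve.

For $g=0$, \cite[\S5]{CMT} proves the genus zero formula for $\oO(-1,-1,0)$ and $\oO(-2,0,0)$. For general $l_a$ it conjectures the degree two case,
\begin{equation}\label{eq:cmt}
\GW_{0,2}=P_{1,2}+\tfrac18P_{1,1},
\end{equation}
and verifies it for $|l_1|,|l_2|\leqslant10$. For $g=1$ and general $L_a$ of degree zero, it proves that $\sum_dP_{0,d}q^d$ is the MacMahon function $M(q)=\prod_{r\geqslant1}(1-q^r)^{-r}$.

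\subsection{Main result}
Let $c_r(n)=\sum\zeta^n$ be the Ramanujan sum, taken over the primitive $r$-th roots of unity. Thus $c_r(1)$ is the M\"obius function and $c_r(0)=\varphi(r)$ is Euler's function.

\begin{thm}\label{thm:main}
For every $g\geqslant0$ and all $L_1,L_2,L_3$, each $Z_d$ is a Laurent polynomial in $y$, and
\[
\log Z=y^{1-g}\sum_{r\geqslant1}c_r(1-g)\,r^{3g-3}\,\GW_g(q^r)\;+\;(\text{terms of degree}\leqslant-g\text{ in }y).
\]
\end{thm}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item If $g=0$, the coefficient of $yq^d$ in $\log Z$ is $n_{0,d}$ for every $d$. In particular \eqref{eq:cmt} holds for all $l_1,l_2,l_3$.
\item If $g=1$, then $P_{n,d}=0$ for $n>0$, and
\[
1+\sum_{d\geqslant1}P_{0,d}\,q^d=\prod_{d\geqslant1}M(q^d)^{n_{1,d}}=\prod_{r,m\geqslant1}(1-E^mq^{rm})^{-\varphi(r)} .
\]
\item If $g\geqslant2$, then $P_{n,d}=0$ for $n>1-g$, and $P_{1-g,d}=c_d(g-1)\,d^{3g-3}\,E$.
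\end{enumerate}
\end{cor}

The results of \cite{KT} are proved for families, in non-negative virtual dimension. Parts (1) and (2) lie in that range and could perhaps also be deduced from \cite{KT} by a Borel construction; our proof is independent. Part (3) lies outside it.

\subsection{Outline of the proof}
We first write $Z_d$ as a sum over the roots of the Bethe equations found by Cao and Zhao \cite{CZ}. For a 3-fold analogue see Schimpf \cite{Sch}. The main work is to understand this sum as $y\to\infty$. Section \ref{sec:inf} does so with a pair of Cauchy matrices modelled on the discrete Ruijsenaars--Schneider system \cite{NRK}. This settles $g=1$, and reduces the other cases to $l_2,l_3<0$.

In that range we deform $X$ until its curves move in families of the expected dimension. The idea is that of \cite{Pa,KT}, but our deformation is explicit, algebraic and equivariant. For $g\geqslant2$ it leaves a single constant to compute. For $g=0$ we also use a wall-crossing from pairs to sheaves, as suggested by Cao and Toda \cite{CT}, and a cluster expansion as in \cite{NS}.

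\subsection{What remains open}
We do not express the lower coefficients of $\log Z$ through GW invariants. In particular we do not treat the coefficient of $y^0$ for $g=0$, where the meeting numbers of \cite{KP} should enter. We expect a form of Theorem \ref{thm:main} for any family of CY 4-folds whose curves all have geometric genus at least $g$, but we do not prove this.

\subsection{Notation and convention}
We work over $\C$ and put $K=\C(\lambda_1,\lambda_2)$. Let $k_a=l_a+1-g$, so that $E=\prod\lambda_a^{-k_a}$ and $|k|:=\sum k_a=1-g$. A vector $k\in\mathbb Z^3$ with $|k|\leqslant1$ determines $g$ and the $l_a$. The standard basis of $\mathbb Z^3$ is $\mathbf e_1,\mathbf e_2,\mathbf e_3$. Integrals over non-proper spaces are defined by localization.

\section{Definitions}\label{sec:def}

\subsection{Cosection localization}
Let $N$ be a quasi-smooth derived Deligne--Mumford stack over a smooth base, with a function $N\to\mathbb A^1[-1]$. Its differential is a cosection of the obstruction sheaf, and there is a localized virtual class on the zero locus of the cosection \cite{KL,KPa}. We use the following standard properties.
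\begin{enumerate}
\item[(V1)] The localized class pushes forward to $[N]^{\vir}$.
\item[(V2)] It is bivariant in the base \cite{KPa}, hence deformation invariant. It satisfies the torus localization formula \cite{CKL}.
\item[(V3)] The class of a product, for the sum of the two functions, is the product of the classes.
\item[(V4)] At a point where the zero scheme of the cosection is smooth of the virtual dimension, the class has multiplicity $(-1)^{\dim\mathrm{Ob}}$.
\end{enumerate}
For (V3), the blow-up construction of \cite{KL} reduces the claim to two line bundles. For (V4), in a minimal Kuranishi chart the components of the cosection are part of a coordinate system. The Kuranishi section is a skew-symmetric combination of them, and can be scaled to zero.

\subsection{Stable pair invariants}
Pushing forward to $C$ turns a stable pair of degree $d$ into a rank $d$ bundle $V$, a section $s$, and commuting fields $\phi_a\in H^0(\End V\otimes L_a)$ under which $s$ generically generates $V$. If commutativity is dropped, we obtain a space $N_{n,d}$ of twisted quasimaps \cite{CKM} to the smooth non-commutative Hilbert scheme
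\[
\hH=\{(s,\phi_1,\phi_2,\phi_3):s\in\C^d\text{ is cyclic}\}/GL_d .
\]
It is quasi-smooth of virtual dimension $n=\chi(V)$. Its virtual tangent bundle is $R\Gamma(\mathbb T)$, where
\[
\mathbb T=V+\End V\otimes\Lambda,\qquad\Lambda=L_1t_1+L_2t_2+L_3t_3-\oO_C .
\]
The potential $W=\tr\phi_1[\phi_2,\phi_3]$ takes values in $\omega_C$. Composing with $R\Gamma(\omega_C)\to\C[-1]$ gives a $T_0$-invariant function $N_{n,d}\to\mathbb A^1[-1]$. The zero locus of its cosection is the commuting locus $P_n(X,d)$, and we let $[P_n(X,d)]^{\vir}$ be the localized class.

By \cite[Theorem A, Corollary E]{KPa}, this is the Oh--Thomas class \cite{OT} of the space of quasimaps to $\mathrm{Crit}(W)=\mathrm{Hilb}^d(\C^3)$. This is the description of the $\mathrm{DT}_4$ theory of local curves used in \cite{CZ}. We fix the orientation by inserting the sign $(-1)^{\deg V}$.

Let $x_1,\dots,x_d$ be the Chern roots of $V_p^\vee$ at a point $p\in C$. For a symmetric polynomial $f(x)$ over $K$, put
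\[
\langle f\rangle_k=\sum_n(-1)^{n-d(1-g)}\,y^n\int_{[P_n(X,d)]^{\vir}}f,\qquad Z_d=\langle1\rangle_k .
\]
By deformation invariance this depends on $X$ only through $k$.

\begin{lem}\label{lem:basic}
The series $Z_d$ is a Laurent polynomial. If $g=0$, the integrals above may be computed on $[N_{n,d}]^{\vir}$, and they are restrictions of $T$-equivariant integrals.
\end{lem}
\begin{proof}
The moduli space is empty for $n\ll0$. It is proper over the affine variety of degree $d$ cycles in $X$, whose only fixed point is $d[C]$. The push-forward of the virtual class vanishes once $n$ exceeds the dimension of this variety.

Taking traces of words in the $\phi_a$ gives a proper map from $N_{n,d}$ to a $T$-representation $\mathbb A$. A word of trivial $T_0$-weight has its trace in some $H^0(\omega_C^j)$ with $j>0$. So for $g=0$ we may take $\mathbb A^{T_0}=0$. Then $N_{n,d}^{T_0}$ is proper, and (V1) applies.
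\end{proof}

\section{Bethe roots}\label{sec:bethe}

Put $\psi(u)=\prod_a\frac{u-\lambda_a}{u+\lambda_a}$, so that $\psi(u)\psi(-u)=1$. The Bethe equations of \cite{CZ} are, up to normalization,
\begin{equation}\label{eq:bethe}
R_i:=x_i\prod_{j\ne i}\psi(x_i-x_j)=y,\qquad 1\leqslant i\leqslant d .
\end{equation}
Define
\[
F_a=\prod_{i,j}(x_i-x_j+\lambda_a),\quad \Delta=\prod_{i\neq j}(x_i-x_j),\quad J=\det\Big(\frac{\partial\log R_i}{\partial x_j}\Big),\quad G_a=\frac{F_aJ}{\Delta},
\]
and $F=F_1F_2F_3$. A \emph{root} is an unordered solution of \eqref{eq:bethe} over $\overline{K(y)}$ with $F\Delta J\neq0$. This section proves the following tool.

\begin{prop}\label{prop:bethe}
The number of roots is the number of plane partitions of $d$, and $Z_d=\sum_{\mathrm{roots}}\prod_aG_a^{-k_a}$.
\end{prop}

\subsection{Existence of roots}
\begin{lem}\label{lem:bound}
Take a non-archimedean absolute value with $|y|,|\lambda_a|\leqslant1$. Then every solution of \eqref{eq:bethe} with $F\neq0$ has $|x_i|\leqslant1$. Hence there are finitely many such solutions, and they are integral over $\C[\lambda_1,\lambda_2,y]$.
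\end{lem}
\begin{proof}
Suppose that $|x_1|=\max|x_i|>1$, and let $I=\{i:|x_i-x_1|<|x_1|\}$. In $\prod_{i\in I}R_i$ the factors $\psi$ internal to $I$ cancel, and the others have absolute value $1$. So $|x_1|=|y|$, a contradiction.
\end{proof}

Write $(\lambda_1,\lambda_2,\lambda_3)=(t,-t-\epsilon,\epsilon)$. A \emph{string} of length $r$ is a solution $\xi\in\overline{\C(t,y)}$ of $\prod_{j=0}^{r-1}(\xi+jt)=y^r$. There is one for each $\zeta$ with $\zeta^r=1$, called its \emph{phase}:
\begin{equation}\label{eq:string}
\xi=\zeta y-\frac{r-1}{2}\,t+\frac{(r^2-1)t^2}{24\,\zeta y}+\cdots .
\end{equation}
This expansion shows that distinct strings, of any lengths, are distinct modulo $\mathbb Zt$. It follows that
\[
w_j:=\prod_{i=0}^{j-1}\frac{\xi+it}{y}\neq1\quad(0<j<r).
\]
It also shows that $\kappa:=\sum_{j=0}^{r-1}(\xi+jt)^{-1}\neq0$.

\begin{lem}\label{lem:string}
Each multiset of strings of total length $d$ gives a root whose coordinates tend to the numbers $\xi+jt$ as $\epsilon\to0$. If the multiset has $\nu$ members and $\nu'$ unordered pairs of equal members, then $G_1,G_2$ have exact order $\epsilon^{-\nu'}$ and $G_3$ has exact order $\epsilon^{\nu}$. For a single string of length $d$,
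\[
G_1\to dt\kappa\prod_{j=1}^{d-1}(1-w_j),\quad G_2\to-dt\kappa\prod_{j=1}^{d-1}(1-w_j^{-1}),\quad \frac{G_3}{\epsilon}\to\kappa\prod_{j=1}^{d-1}(1-w_j)(1-w_j^{-1}).
\]
\end{lem}
\begin{proof}
For the member $b$, of length $r$, introduce new unknowns by
\[
x_{b,0}=\xi_b+\sqrt\epsilon\,\eta_b,\qquad x_{b,j}=x_{b,j-1}+t+\epsilon\delta_{b,j}\quad(0<j<r).
\]
We have $\psi(t+\epsilon\delta)\to\delta/(\delta-1)$. Away from $u=0,\pm t$ we have
\[
\log\psi(u)=\epsilon\Big(\frac1{u+t}+\frac1{u-t}-\frac2u\Big)+\cdots .
\]
Use the equations $\prod_{i<j}(R_{b,i}/y)=1$ for $1\leqslant j\leqslant r$, and divide the last one by $\sqrt\epsilon$. They are regular in $\sqrt\epsilon$, and at $\epsilon=0$ they become
\[
\frac{\delta_{b,j}}{\delta_{b,j}-1}=w_j,\qquad\kappa\,\eta_b=\sum_{b'}\frac{2}{\eta_b-\eta_{b'}},
\]
where $b'$ runs over the other copies of the same string. The second system is solved by the zeros $h_b$ of a Hermite polynomial, multiplied by $\sqrt{2/\kappa}$. Its Jacobian is $\kappa$ times the sum of the identity and the graph Laplacian with weights $(h_b-h_{b'})^{-2}>0$, so it is invertible. Hensel's lemma gives the root.

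The change of variables shows that $J$ has order $\epsilon^{\nu-d}$. Counting vanishing factors shows that $F_3/\Delta$ has order $\epsilon^d$, and that $F_1/\Delta$ and $F_2/\Delta$ have order $\epsilon^{d-\nu-\nu'}$.

For a single string, the matrix defining $J$ is $\mathrm{diag}(1/x_i)$ plus a graph Laplacian. Its weights are asymptotic to $-1/(\epsilon\delta_j(\delta_j-1))$ for consecutive coordinates, and are $O(\epsilon)$ otherwise. Hence
\[
J\sim\kappa\prod_j\frac{-1}{\epsilon\delta_j(\delta_j-1)} .
\]
Telescoping the non-vanishing factors gives
\[
\frac{F_1}{\Delta}\sim dt\prod_j\epsilon\delta_j,\qquad\frac{F_2}{\Delta}\sim-dt\prod_j\epsilon(1-\delta_j),\qquad\frac{F_3}{\Delta}\sim\epsilon^d .
\]
Substituting $\delta_j=w_j/(w_j-1)$ gives the three limits.
\end{proof}

Distinct multisets give distinct roots. Since there are $r$ strings of length $r$, we have found as many roots as there are plane partitions of $d$.

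\subsection{Multiplicativity}
By \cite[Lemma 4.1]{BF}, the $T_0$-fixed scheme of $\mathrm{Hilb}^d(\C^3)$ consists of reduced points, indexed by plane partitions $\pi$. A $T_0$-fixed pair has one of them as its generic value, so $\langle f\rangle_k=\sum_\pi\langle f\rangle_k^\pi$.

\begin{lem}\label{lem:mult}
Either $\langle f\rangle^\pi_k=0$ for all $f$ and $k$, or
\[
\langle f\rangle_k^\pi=\chi_\pi(f)\prod_aG_{a,\pi}^{-k_a}
\]
for a $K$-algebra homomorphism $\chi_\pi$ with values in $K((y))$ and some $G_{a,\pi}\in K((y))^\times$.
\end{lem}
\begin{proof}
Let $\hH_\pi$ be the component of $\hH^{T_0}$ through $\pi$. It parametrizes cyclic modules graded by the characters of $T_0$. By (V2), $\langle f\rangle^\pi_k$ is a sum of integrals of $f/e(R\Gamma(\mathbb T)^{\rm mov})$ over localized classes of graded quasimaps to $\hH_\pi$. We degenerate $C$ in this theory.

\emph{Boundary conditions.} The point $\pi$ is a non-degenerate critical point of $W$ on $\hH_\pi$, and $W$ has weight one for $T/T_0$. Choose homogeneous coordinates at $\pi$, and let $u_i$ be those of positive weight. Then $W=\sum u_iv_i$ for some functions $v_i$. The Hessian pairs weight $j$ with weight $1-j$, so $(u,v)$ are \'etale coordinates. Choose a neighbourhood $U$ on which they are \'etale and vanish only at $\pi$. Put $U_+=\{v=0\}$, $U_-=\{u=0\}$, and
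\[
\Gamma_\tau=\{u'=\tau u,\ v=\tau v'\}\subset U\times U,\qquad\tau\in\mathbb A^1 .
\]
This is a smooth family on which $W=W'$. We have $\Gamma_0=U_+\times U_-$, and $\Gamma_1$ is the diagonal near $(\pi,\pi)$.

Let $\Sigma$ be a smooth projective curve, possibly disconnected, with marked points $p_i$ labelled $\pm$. Equip it with line bundles satisfying $L_1\otimes L_2\otimes L_3\cong\omega_\Sigma(\sum p_i)$, trivialized at each $p_i$ so that the residue is the label. Consider graded quasimaps relative to the $p_i$, as in \cite[\S6]{Ok}, whose value at each $p_i$ lies in the corresponding $U_\pm$. The potential has no residues, so it again gives a $(-1)$-shifted function.

The zero locus of the cosection is the commuting locus. Its part with generic value $\pi$ lies over the origin of the affine quotient, so it is proper in each degree. Integrating $f/e(R\Gamma(\mathbb T)^{\rm mov})$ over it, with weight $(-y)^{\deg V}$, defines a series $Z(\Sigma;f)$. For a closed connected curve this is $y^{-d|k|}\langle f\rangle_k^\pi$.

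\emph{Gluing.} Let $\Sigma'$ be obtained by joining a $+$ point and a $-$ point of $\Sigma$ and smoothing the node. We claim that
\begin{equation}\label{eq:glue}
Z(\Sigma';f)=e(T_\pi\hH^{\rm mov})\,Z(\Sigma;f).
\end{equation}
In the stack of expansions of the smoothing, the special fibre is a normal crossing divisor. Its normalization is the stack of expansions of $\Sigma$ at the two points. By (V2), $Z(\Sigma';f)$ can therefore be computed from relative quasimaps on $\Sigma$ with equal values at these points. The normalization sequence for $\mathbb T^{\rm mov}$ gives the Euler class in \eqref{eq:glue}.

Now replace the diagonal by $\Gamma_\tau$. The two residues of the potential cancel on $\Gamma_\tau$, so the shifted function is defined for all $\tau$. The zero locus of the cosection does not depend on $\tau$. Applying (V2) from $\tau=1$ to $\tau=0$ proves \eqref{eq:glue}. By (V3), $Z(\Sigma;-)$ is multiplicative under disjoint union.

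\emph{Conclusion.} Call a one-pointed $\PP^1$ a cap. Take a genus $g$ curve with one $+$ and one $-$ point, together with two caps of opposite labels. We can glue the caps to the curve, or glue the caps to each other and the curve to itself. Comparing the results gives
\[
\langle f\rangle^\pi_k=\langle f\rangle^\pi_{k-\mathbf e_a}\langle1\rangle^\pi_{\mathbf e_a}\qquad(|k|\leqslant1).
\]
If some $\langle1\rangle^\pi_{\mathbf e_a}$ vanishes, then so does everything. Otherwise the required formula holds with $G_{a,\pi}=1/\langle1\rangle^\pi_{\mathbf e_a}$ and $\chi_\pi(f)=\langle f\rangle^\pi_0$, and $\chi_\pi(1)=1$. Finally, cut a cap off each of two elliptic curves and reglue the four pieces the other way. This gives
\[
\langle f\rangle^\pi_0\langle f'\rangle^\pi_0=\langle ff'\rangle^\pi_{-\mathbf e_1}\langle1\rangle^\pi_{\mathbf e_1}=\langle ff'\rangle^\pi_0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:bethe}}
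Let $N^\circ$ be the space of untwisted quasimaps from $\PP^1$ to $\hH$, and let $\langle h\rangle^\circ$ be its $T$-equivariant series, with the same signs. For $k=\mathbf e_1$ we have $l=(0,-1,-1)$, so $N_{n,d}$ is cut out of $N^\circ$ by $\phi_2(p)=\phi_3(p)=0$. By Lemma \ref{lem:basic} and symmetry, $\langle f\rangle_{\mathbf e_a}$ is the restriction to $T_0$ of $\langle fF/F_a\rangle^\circ$.

We use the abelianization formula
\[
\int_{[N^\circ_{n,d}]^{\vir}}h=\frac1{d!}\sum_{\mathfrak m\in\mathbb Z^d,\ |\mathfrak m|=n-d}(-1)^{(d-1)|\mathfrak m|}\int_{[N^{\rm ab}_{\mathfrak m}]^{\vir}}h\,\Delta ,
\]
where $N^{\rm ab}_{\mathfrak m}$ is the quasimap space of the quotient by the maximal torus of $GL_d$. As in \cite{On}, it follows by localization on $\PP^1$ from Webb's abelianization of $I$-functions \cite{We} and Martin's integration formula. Both hold equivariantly for quasi-projective quotients with proper fixed loci \cite{We,HP}.

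On the abelian side, give every matrix entry of the $\phi_a$ its own equivariant parameter, and deform $F_a$ and $R_i$ accordingly. The proof of Lemma \ref{lem:bound} still applies. The entries of $s$ and the $\phi_a$ are the edges of a directed graph on $\{0,1,\dots,d\}$. An edge $e$ has a weight $u_e$, which is an affine function of $x$, and a degree $\mathfrak m_e$. The fixed points of the toric target are the spanning trees directed away from $0$.

The toric integral is the sum over trees of the residue of $h\Delta\prod_eu_e^{-\mathfrak m_e-1}$ at the point where the weights of the tree vanish. Summing the geometric series in $\mathfrak m$ replaces this by the residue at the unique solution of $R_i=y$ which tends to that point as $y\to0$.

Every solution arises in this way. Indeed it has a limit at $y=0$ by Lemma \ref{lem:bound}. Taking valuations in the equations shows that the edges whose weights vanish in the limit carry a flow from $0$ to every vertex. They contain no cycle, since the parameters are independent. So the deformed series is
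\begin{equation}\label{eq:ab}
\frac1{d!}\sum_{R_i=y}\frac{h\,\Delta}{F\,J}.
\end{equation}

Take $h=F^{\ell+1}f/F_a$ with $\ell\geqslant1$. Then $h$ is divisible by $F$, the Euler class of $(\phi_1(p),\phi_2(p),\phi_3(p))$, whose zero locus is proper. So each coefficient of the series is a homogeneous polynomial in the parameters, of degree a constant minus $n$. Thus \eqref{eq:ab} is a polynomial in $y$ and the parameters, and we may specialize them to $\lambda$ along a general arc.

The solutions stay bounded by Lemma \ref{lem:bound}. Those tending to $\{F=0\}$ contribute nothing if $\ell$ is large, independently of $f$. The others tend to isolated solutions, and continuity of the local residue gives
\[
\langle F^\ell f\rangle_{\mathbf e_a}=\frac1{d!}\sum_{x:\,F(x)\neq0}\Res_x\frac{F^\ell f\,\Delta\,dx}{F_a\prod_i(R_i/y-1)}.
\]
A root contributes $F^\ell f/G_a$ to the right side. By Lemma \ref{lem:mult}, the left side is $\sum_\pi\chi_\pi(F^\ell f)/G_{a,\pi}$. Functionals supported at distinct points of $\mathrm{Sym}^d\mathbb A^1$ are linearly independent, so evaluation at each root is one of the $\chi_\pi$. By Lemma \ref{lem:string} there are at least as many roots as plane partitions. So roots and plane partitions correspond bijectively, and $G_{a,\pi}$ is the value of $G_a$ at the corresponding root. Lemma \ref{lem:mult} now gives the formula for every $k$. \qed

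\section{The roots at $y=\infty$}\label{sec:inf}

Embed $\overline{K(y)}$ in the field of Puiseux series in $1/y$ over $\overline K$. Limits and the symbols $O$, $o$ refer to its absolute value.

\begin{prop}\label{prop:inf}
For every root, each $x_i/y$ tends to a root of unity $\zeta_i$. The number $m=\sum_i1/\ord\zeta_i$ is an integer, and $F_a/F_b\to(\lambda_a/\lambda_b)^m$.
\end{prop}
\begin{proof}
Group the $x_i$ into clusters by the relation $x_i-x_j=O(1)$. For $i$ in a cluster $I$, equation \eqref{eq:bethe} reads
\[
\prod_{j\in I\setminus i}\psi(x_i-x_j)=U(x_i)^{-1},\qquad U(x)=\frac xy\prod_{j\notin I}\psi(x-x_j).
\]
Multiplying over $I$ gives $\prod_I(x_i/y)\to1$. So $x_i/y\to\zeta$ on $I$, for some $\zeta$ with $\zeta^{|I|}=1$. Let $r=\ord\zeta$. The factors of $F_a/F_b$ which join different clusters tend to $1$. By symmetry it suffices to show that $F_2/F_3$, formed from $I$ alone, tends to $(\lambda_2/\lambda_3)^{|I|/r}$. From now on all indices lie in $I$.

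\emph{Two matrices.} Let $Q(x)=\prod(x-x_i)$, and put
\[
\sS=\mathrm{diag}(x_i-x_{i_0}),\quad\sC_\lambda=\Big(\frac1{x_i-x_j+\lambda}\Big),\quad\sD_\lambda=\mathrm{diag}\,Q(x_i+\lambda),\quad\sD=\mathrm{diag}\,Q'(x_i),
\]
for a fixed $i_0\in I$. Expanding $Q(x+\mu)/Q(x)$ and $Q(x-\lambda)/Q(x)$ in partial fractions gives
\[
\sC_\lambda\frac{\sD_\mu}{\sD}\sC_\mu=\frac{\sD_{\lambda+\mu}}{\sD_\lambda}\sC_{\lambda+\mu},\qquad
\sC_\lambda\frac{\sD_{-\lambda}}{\sD}\sC_\mu=-\sC_{\lambda+\mu}\frac{\sD_{-\lambda-\mu}}{\sD_{-\mu}} .
\]
Define invertible matrices
\[
\sX=\frac{\sD_{-\lambda_2}}{\sD}\,\sC_{\lambda_1}\frac{\sD_{-\lambda_1}}{\sD_{\lambda_3}},\qquad\sA=\alpha\,\sC_{\lambda_2},\qquad\text{where }\alpha=\frac{\sD_{\lambda_2}\sD_{\lambda_3}}{\sD\,\sD_{-\lambda_1}} .
\]
Cauchy's determinant formula gives $\det\sX=F_2/F_3$. The two identities above give
\[
\sA\sX=-\alpha\,\sC_{-\lambda_3},\qquad\sX\sA=\frac{\sD_{-\lambda_2}\sD_{-\lambda_3}}{\sD\,\sD_{\lambda_1}}\,\sC_{-\lambda_3}.
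\]
So the Bethe equations say that
\begin{equation}\label{eq:conj}
\sX':=\sA\sX\sA^{-1}=\mathrm{diag}(U(x_i))\,\sX .
\end{equation}
Here $\mathrm{diag}(U(x_i))-\zeta$ is a polynomial in $\sS$ with coefficients $o(1)$.

All entries of $[\sS,\sC_\lambda]+\lambda\sC_\lambda$ equal $1$. Hence $[\sS,\sX]+\lambda_1\sX$ has rank one, and $[\sS,\sA(1+\sX)]=\sA(\lambda_3\sX-\lambda_2)$. The last relation implies that, for any polynomial $h$,
\begin{equation}\label{eq:trace}
\tr\sS(1+\sX')h(\sX')-\tr\sS(1+\sX)h(\sX)=\tr(\lambda_3\sX-\lambda_2)h(\sX).
\end{equation}

\emph{Estimates.} Let $u_i$ be the eigenvalues of $-\sX$, and let $\rho=\max(1,|u_i|)$. We claim that a word in $\sS$ and $\sX$, of degree $j$ in $\sX$, has trace $O(\rho^j)$.

Consider the cone of all triples $(\sS,\sX,c)$ with $\mathrm{rk}([\sS,\sX]+c\sX)\leqslant1$. Two matrices whose commutator has rank at most one are simultaneously triangularizable \cite{La}. So all traces of words vanish when $c=0$ and $\sS,\sX$ are nilpotent. By Hilbert's nullcone theorem, these traces are integral over the ring generated by $c$ and the coefficients of the two characteristic polynomials. Applying this to $\sS$ and a rescaling of $\sX$ proves the claim.

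By \eqref{eq:conj} and the claim, $\tr\sX^j=\zeta^j\tr\sX^j+o(\rho^j)$. Thus
\begin{equation}\label{eq:power}
\sum_iu_i^j=o(\rho^j)\qquad\text{if }r\nmid j .
\end{equation}
In \eqref{eq:trace} choose $h$ so that $(1-u)h(-u)=(1-u^r)u^{rj}$. This is a polynomial in $u^r$, so the left side of \eqref{eq:trace} is $o(\rho^{r(j+1)})$. Using \eqref{eq:power} on the right side, we obtain
\[
\sum_i(\lambda_3u_i^r+\lambda_2)\,u_i^{rj}=o(\rho^{r(j+1)})\qquad\text{for all }j\geqslant0 .
\]
Suppose that $\rho=|u_1|>1$. Then all positive power sums of the limits of the $(u_i/u_1)^r$ vanish, which is impossible. So $\rho=1$, and a Vandermonde argument gives $u_i^r\to-\lambda_2/\lambda_3$ for every $i$. Together with \eqref{eq:power}, this shows that $\det(u+\sX)$ tends to $(u^r+\lambda_2/\lambda_3)^{|I|/r}$. Now set $u=0$.
\end{proof}

\begin{cor}\label{cor:cont}
Fix $g,d,n$. As a function of $l$, the coefficient of $y^nq^d$ in $Z$ or in $\log Z$ is a finite sum $\sum_mE^mp_m(l)$, where the $p_m$ are polynomials over $\overline K$. A function of this form which vanishes for all $l_2,l_3<0$ is zero.
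\end{cor}
\begin{proof}
The contribution of a root to $Z_d$ is $G_3^{g-1}(F_1/F_3)^{-k_1}(F_2/F_3)^{-k_2}$. Expand it at $y=\infty$, using Proposition \ref{prop:inf} and the binomial series. Since $Z_d$ is a Laurent polynomial, the expansion computes its coefficients. The last assertion holds for any exponential polynomial on $\mathbb Z^2$.
\end{proof}

\section{A deformation of $X$}\label{sec:deform}

In this section $l_2,l_3<0$, and $d$ is fixed. Let $S=\Tot(L_1)$ and $L=L_2\oplus L_3$, and put
\[
B=\bigoplus_{i=0}^{2d-1}H^1(C,L\otimes L_1^{-i})\subset H^1(S,L).
\]
This is a $T_0$-representation with $B^{T_0}=0$. A point $b=(b_2,b_3)\in B$ defines an $L$-torsor $X_b\to S$, and $X_0=X$. If $Y\subset S$ is a complete divisor of degree $e\leqslant2d$ over $C$, then $\oO_Y$ pushes forward to $\bigoplus_{i<e}L_1^{-i}$. Therefore
\begin{equation}\label{eq:surj}
B\to H^1(Y,L)\ \text{ is surjective.}
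\end{equation}

Choose equivariant \v Cech representatives, and reglue the fields by $\phi_a\mapsto\phi_a+b_a(\phi_1)$ for $a=2,3$. This preserves $W$, commutativity and invariant subspaces. So the constructions of Section \ref{sec:def} extend equivariantly over $B$.

For $e\leqslant d$, let $\zZ_e$ be the reduced scheme of pairs $(b,z)$, where $z$ is an effective complete $1$-cycle of degree $e$ in $X_b$. It is affine, with a single fixed point. The relative moduli spaces of stable pairs, stable sheaves and stable maps are proper over it. For $\gamma\in A_*^{T_0}(\zZ_e)$ put $\deg\gamma=\int_\gamma e(B)$. Each invariant of $X$ is the degree of the push-forward of the virtual class of the corresponding family. Multiplying cycles by a positive integer does not change degrees.

\begin{lem}\label{lem:dim}
An irreducible complete curve in $X_b$ is birational to its image in $S$, and is determined by that image. The locus in $\zZ_e$ of cycles with $\nu$ irreducible components, of geometric genera $g_i$, has dimension at most
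\[
\dim B+\sum_i(1-g_i).
\]
For cycles with connected support, this bound can be lowered by $2(\nu-1)$.
\end{lem}
\begin{proof}
Let $\widetilde Y_i$ be the normalization of the image of a component. The class $b$ vanishes on a finite cover of $\widetilde Y_i$, hence on $\widetilde Y_i$ by taking the trace. So $\widetilde Y_i$ lifts to $X_b$. Lifts of $\widetilde Y_i$ and of its covers are unique, because $L$ is negative. This proves the first assertion.

Put $\beta_i=-K_S\cdot Y_i=-\deg L|_{\widetilde Y_i}>0$. At a general member, the tangent space of a family of irreducible curves of geometric genus $g_i$ in $S$ injects into the sections of the normal sheaf modulo torsion \cite{AC}. This line bundle has degree at most $\beta_i+2g_i-2$, so the family has dimension at most $\beta_i+g_i-1$.

Fix the reduced image $Y=\bigcup Y_i$. The class $b$ must vanish in $\bigoplus H^1(\widetilde Y_i,L)$. By \eqref{eq:surj}, this imposes $\sum(\beta_i+2g_i-2)$ independent linear conditions. The first bound follows.

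If the cycle is connected, $b$ also vanishes on a curve obtained by gluing the $\widetilde Y_i$ at $\nu-1$ pairs of points. There are finitely many such gluings over $Y$, and each glued pair raises $h^1(L)$ by $2$. Now apply \eqref{eq:surj} again.
\end{proof}

\section{Proof of the main theorem}

\subsection{Genus 1}
By Propositions \ref{prop:bethe} and \ref{prop:inf},
\[
Z_d=\sum_{\rm roots}\prod_aF_a^{-l_a}\longrightarrow\sum_{\rm roots}E^{m}\qquad(y\to\infty).
\]
So $P_{n,d}=0$ for $n>0$, and it remains to find the limits $(\zeta_i)$.

Let $f$ be a homogeneous symmetric polynomial over $\C$ of degree $j$. By Lemma \ref{lem:bound}, $\sum_{\rm roots}f(x)$ is a homogeneous polynomial in $\lambda_1,\lambda_2,y$. Its coefficient of $y^j$ is $\sum_{\rm roots}f(\zeta_1,\dots,\zeta_d)$, and this may be computed after setting $\epsilon=0$. So the collection of multisets $\{\zeta_i\}$ is the one given by the multisets of strings. By \eqref{eq:string}, a string of length $rm$ whose phase $\zeta$ has order $r$ supplies $rm$ copies of $\zeta$, and hence a factor $E^m$. Therefore
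\[
1+\sum_dP_{0,d}\,q^d=\prod_{r,m\geqslant1}(1-E^mq^{rm})^{-\varphi(r)} .
\]
Genus one stable maps to $C$ of degree $m$ are \'etale covers, so $\GW_{1,m}=E^m\sigma(m)/m$. Thus
\[
\GW_1(q)=-\sum_m\log(1-E^mq^m),
\]
and the theorem follows for $g=1$.

\subsection{Genus at least 2}
Here $\GW_g(q)=Eq$, by the Riemann--Hurwitz formula. It suffices to prove Corollary \ref{cor:main}(3), since products of two or more $Z_d$ then have degree at most $2-2g\leqslant-g$. By Corollary \ref{cor:cont} we may assume that $l_2,l_3<0$.

A component of degree $d_i$ over $C$ has $g_i-1\geqslant d_i(g-1)$. By Lemma \ref{lem:dim}, we have $\dim\zZ_d\leqslant\dim B+1-g$. Only the locus $\vV$ of cycles $d\cdot(\text{a section of }X_b)$ can attain this bound.

A section of $X_b$ is an element $\sigma_1\in H^0(L_1)$ with $\sum_ib^{(i)}\sigma_1^i=0$ in $H^1(L)$, where the $b^{(i)}$ are the components of $b$. This equation determines $b^{(0)}$, so $\vV$ is an affine space. Since $H^1(L_1)=0$, it has dimension $\dim B+1-g$, and
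\[
\deg[\vV]=\frac{e(H^1(L))}{e(H^0(L_1))}=E .
\]
The virtual class of the family of pairs has dimension $\dim B+n$. Its push-forward is therefore zero for $n>1-g$, and is a multiple of $[\vV]$ for $n=1-g$. So
\[
Z_d=c\,E\,y^{1-g}+(\text{lower powers of }y)\qquad\text{for some }c\in\mathbb Q .
\]

We compute $c$ from the limit of $\epsilon^{k_3}Z_d$ as $\epsilon\to0$. By Lemma \ref{lem:string}, a root contributes to $Z_d$ in order $\epsilon^{-k_3\nu-l_3\nu'}$, since $k_1+k_2=-l_3$. Both $k_3$ and $l_3$ are negative, so only single strings survive in the limit.

Now let $y\to\infty$ for the string of phase $\zeta$. Then $\kappa\sim d/(\zeta y)$ and $w_j\to\zeta^j$. If $\zeta$ is a primitive $d$-th root of unity, then $\prod_{j=1}^{d-1}(1-\zeta^{\pm j})=d$. The three limits in Lemma \ref{lem:string} are then asymptotic to
\[
\frac{d^3}{\zeta y}\,(t,\,-t,\,1).
\]
If $\zeta$ is not primitive, there are $e\geqslant1$ indices $0<j<d$ with $\zeta^j=1$. For each of them \eqref{eq:string} gives $w_j-1\sim j(j-d)t/(2\zeta y)$. The contribution of this string then has degree $(1+e)(1-g)+ek_3<1-g$ in $y$. Hence
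\[
c=\sum_{\ord\zeta=d}(d^3/\zeta)^{g-1}=c_d(1-g)\,d^{3g-3}.
\]
Since $c_d(1-g)=c_d(g-1)$, this proves the theorem for $g\geqslant2$.

\subsection{Genus 0}
Let $M_d$ be the moduli space of stable tuples $(V,\phi_1,\phi_2,\phi_3)$ on $\PP^1$ of rank $d$ with $\chi(V)=1$. The fields need not commute, and stability is tested on invariant subsheaves. This space is quasi-smooth of virtual dimension $1$. The potential localizes its virtual class to the moduli space of stable sheaves on $X$. Put
\[
m_d=(-1)^{d-1}\int_{[M_d]^{\vir}}1 .
\]

\begin{prop}\label{prop:wc}
We have $\log Z=y\sum_dm_dq^d+(\text{terms of degree}\leqslant0\text{ in }y)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:basic}, the series $Z'=Z(-y,-q)$ is the generating series of the integrals $\int_{[N_{n,d}]^{\vir}}1$.

\emph{Parabolic pairs.} Choose small positive real numbers $\alpha_1<\dots<\alpha_d$ which, together with $1$, are linearly independent over $\mathbb Q$. For $I\subset\{1,\dots,d\}$, consider tuples $(V,\phi)$ of rank $|I|$ with a full flag in $V_p$, carrying the weights $\alpha_i$ for $i\in I$. The fields need not preserve the flag. The slope of such a tuple is $(\chi(V)+\sum_I\alpha_i)/|I|$, and it determines both $I$ and $\chi(V)$. Let $M_{I,n}$ be the space of stable tuples with $\chi(V)=n$.

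A tuple with a section $s$ is \emph{$\tau$-stable} if
\begin{itemize}
\item every non-zero invariant subbundle has slope $<\tau$, and
\item every non-zero quotient by an invariant subbundle containing $s$ has slope $>\tau$.
\end{itemize}
Write $N^\tau_{I,n}$ for the moduli space. For $I\neq\emptyset$ it is empty when $\tau\ll0$, and it is the flag bundle of $V_p$ over $N_{n,|I|}$ when $\tau\gg0$. We use the usual GIT construction of these spaces and of their master spaces \cite{Th,Mo}. They are proper over the space $\mathbb A$ of traces. Let $\Theta$ denote the tangent bundle along the flags.

At a wall $\tau$, a strictly polystable object is the sum of a point of $N^\tau_{I',n'}$ and a point of $M_{I'',n''}$, where $(I'',n'')$ has slope $\tau$. Its automorphism group is $\C^*$. So the wall is a simple flip, and we apply virtual localization on its master space, as in \cite{KL2,Mo}. Let $z$ be the equivariant parameter of this $\C^*$. It acts trivially on $\mathbb A$, so the integral over the master space is a polynomial in $z$. Taking the coefficient of $z^{-1}$ at $z=\infty$ gives, for any tautological class $\gamma$,
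\[
\int_{N_{I,n}^{\tau+}}e(\Theta)\gamma-\int_{N_{I,n}^{\tau-}}e(\Theta)\gamma
=[z^{-1}]\int_{N^\tau_{I',n'}\times M_{I'',n''}}\frac{e(\Theta')\,e(\Theta'')\,\gamma}{e(R\Gamma(V'')z)}\,\mathcal K(z).
\]
Here all integrals are virtual, and $\gamma$ is evaluated on $V'\oplus V''z$. The moving part of $e(\Theta)$ has cancelled the flag directions of the normal bundle. The factor $\mathcal K$ is the inverse Euler class of
\[
R\mathrm{Hom}(V',V''z\otimes\Lambda)+R\mathrm{Hom}(V''z,V'\otimes\Lambda).
\]
Both summands have even rank, because $\Lambda$ has rank $2$ and $\chi(\Lambda)=0$. Also $\Lambda-\Lambda^\vee\otimes\omega_C=-\prod_a(1-L_at_a)$. So Serre duality gives
\[
\mathcal K(z)=e\Big(R\mathrm{Hom}\big(V',V''z\otimes\textstyle\prod_a(1-L_at_a)\big)\Big)=1+O(z^{-2}).
\]
The estimate holds because the Chern character of $\prod_a(1-L_at_a)$ starts in degree three.

\emph{Cluster expansion.} Crossing all walls gives
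\[
|I|!\int_{N_{n,|I|}}1=\sum\,[z_1^{-1}\cdots z_\nu^{-1}]\int_{\prod M_{I_j,n_j}}\prod_j\frac{e(\Theta_j)}{e(R\Gamma(V_j)z_j)}\prod_{i<j}\mathcal K_{ij}(z_j-z_i).
\]
The sum is over decompositions $I=\bigsqcup I_j$, $n=\sum n_j$ with increasing slopes, and we expand in the region $|z_1|\ll\dots\ll|z_\nu|$.

Write $\mathcal K_{ij}=1+(\mathcal K_{ij}-1)$, and expand the product as a sum over graphs on $\{1,\dots,\nu\}$. Each term is a product over the connected components of its graph. Only finitely many terms are non-zero. Indeed, if the piece of least slope in a component has $n_j\ll0$, then $H^0(V_j)=0$, and no negative power of $z_j$ occurs.

Let $\mathcal C_I(y)$ be the generating series of the terms with connected graph. For every $I$ we obtain
\[
|I|!\,Z'_{|I|}=\sum_{\text{set partitions of }I}\ \prod_{\text{blocks }I'}\mathcal C_{I'} .
\]
By the exponential formula, $\mathcal C_I$ is $|I|!$ times the coefficient of $q^{|I|}$ in $\log Z'$.

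A connected graph has at least $\nu-1$ edges, so its integrand has total degree at most $-n-2(\nu-1)$ in the $z_j$. It can contribute only if $n\leqslant2-\nu$. So $\mathcal C_I$ has degree at most one in $y$, and its coefficient of $y$ is
\[
\int_{M_{I,1}}e(\Theta)=|I|!\int_{M_{|I|}}1 .
\]
The last equality holds because $M_{I,1}$ is a flag bundle over $M_{|I|}$. Changing the signs of $y$ and $q$ gives the proposition.
\end{proof}

\begin{prop}\label{prop:sheaf}
If $l_2,l_3<0$, then $\GW_{0,d}=\sum_{r|d}r^{-3}m_{d/r}$.
\end{prop}
\begin{proof}
We use the family of Section \ref{sec:deform}. For $e\leqslant d$, let $\vV_e\subset\zZ_e$ be the closure of the locus of smooth rational curves $C'\subset X_b$ whose projection $C'\to Y\subset S$ is an immersion. It has pure dimension $\dim B+1$, or is empty.

By Lemma \ref{lem:dim} and its proof, the connected cycles which are not multiples of such curves form a locus of dimension at most $\dim B$. For a non-immersed image, the degree of the normal sheaf modulo torsion drops. For an immersed image with singular lift, two further conditions are imposed on $b$.

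Stable maps and stable sheaves have connected support, and their virtual classes in the family have dimension $\dim B+1$. So the push-forwards are combinations of multiples of components of the $\vV_e$, and the coefficients can be read off at general points.

\emph{The general curve.} Its normal bundle is an extension
\[
0\to L|_{C'}\to N_{C'/X_b}\to N_{C'/S}\to0 .
\]
Vary $b$ in the kernel of $B\to H^1(Y,L)$. By \eqref{eq:surj} applied to $2Y$, we obtain every class in $H^1(Y,L(-Y))$, and hence every extension class in $H^1(C',N_{C'/S}^\vee\otimes L)$. A general map $L|_{C'}\to\oO\oplus\oO(-1)^{\oplus2}$ is a subbundle. So some extension has $H^1=0$, and the general curve has normal bundle $\oO\oplus\oO(-1)^{\oplus2}$. The Aspinwall--Morrison formula \cite{Vo} now gives
\[
\GW_{0,d}=\sum_{r|d}r^{-3}\deg[\vV_{d/r}].
\]

Let $\mathcal F$ be a stable sheaf with $\chi=1$ and support $rC'$, for such a general $C'$. It has a section, whose image is the structure sheaf of a thickening of $C'$. The conormal bundle is globally generated, so this subsheaf has Euler characteristic at least its multiplicity. Stability forces $r=1$ and $\mathcal F=\oO_{C'}$. By (V4), the localized class of the family of spaces $M_e$ pushes forward to $[\vV_e]$, up to a sign on each component. It remains to show that the sign is $(-1)^{e-1}$.

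\emph{The sign.} Along the open locus defining $\vV_e$, the map $B\to H^1(N_{C'/X_b})$ is surjective. So the relative moduli space of sheaves is smooth of the virtual dimension there, and (V4) applies at any point of this locus.

Each component contains a point with $b_3=0$, because by \eqref{eq:surj} a general $b_2$ vanishing on $C'$ separates the branches of $Y$. Then $C'$ lies in the 3-fold $X'\to S$ which is the $L_2$-torsor defined by $b_2$. The bundle $V$ is the push-forward of $\oO_{C'}$, and is a subbundle of $\End V$. Put $\mathcal W=(\End V/V)\otimes L_3$. The obstruction space relative to $B$ is
\[
H^1(\mathcal Q)\oplus H^1(\End V\otimes L_3),
\]
where $\mathcal Q$ is the cokernel of the first map in the Koszul complex $\End V\otimes\bigwedge^\bullet T_{X'/C}$. The cohomology sheaves of this complex are the push-forwards of the $\bigwedge^iN_{C'/X'}$. So $\mathcal Q$ is an extension of $\mathcal W^\vee\otimes\omega_C$ by the push-forward of $N_{C'/X'}$.

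The parameters $b_2$ surject onto $H^1(N_{C'/X'})$, and the parameters $b_3$ surject onto $H^1(V\otimes L_3)$. Dividing by their images, we find that the absolute obstruction space has dimension $h^0(\mathcal W)+h^1(\mathcal W)$. Modulo $2$ this equals
\[
\chi(\mathcal W)=e^2(l_3+1)-(el_3+1)\equiv e-1 .
\]
Thus $m_e=\deg[\vV_e]$, and the proposition follows.
\end{proof}

By M\"obius inversion, Propositions \ref{prop:wc} and \ref{prop:sheaf} prove the theorem for $g=0$ and $l_2,l_3<0$. In the $K$-theory of $\PP^1$ we have $\oO(l)=1+l(\oO(1)-1)$. So $\GW_{0,d}$ is $E^d$ times a polynomial in $l$, and Corollary \ref{cor:cont} extends the identity to all $l$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (3) was proved above. For (2), use $\prod_{r,m}(1-q^{rm})^{-\varphi(r)}=M(q)$, which follows from $\sum_{r|j}\varphi(r)=j$. The first assertion of (1) is M\"obius inversion. For $g=0$ we have $Z_1=Ey$, so the coefficients of $yq$ and $yq^2$ in $\log Z$ are $P_{1,1}$ and $P_{1,2}$. This gives \eqref{eq:cmt}.
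\end{proof}

\appendix
\section{The degree two residue formula}
In \cite[\S5.3]{CMT}, $P_{1,2}$ is defined by an explicit sum of residues, with signs chosen by hand. We check that this sum also satisfies \eqref{eq:cmt} for all $l$, and therefore agrees with our invariant.

Let $e_2,e_3$ be the elementary symmetric functions of the $\lambda_a$. After the substitution $h=u+\lambda_a$, the expression of \cite{CMT} reads
\[
-E^2\sum_a\sum_{j\geqslant1\text{ odd}}\Res_{u=-\lambda_a}u^2\,\psi(u)^{-j}\prod_b(u^2-\lambda_b^2)^{-l_b-1}\,du .
\]
We have
\[
\sum_{j\geqslant1\text{ odd}}\psi(u)^{-j}=-\frac{\prod_b(u^2-\lambda_b^2)}{4e_3\,u\,(u^2+e_2)} .
\]
Put $w=u^2+e_2$, so that $u^2-\lambda_b^2=w-e_3/\lambda_b$. The expression becomes
\[
\frac{E^2}{8e_3}\sum_a\Res_{w=e_3/\lambda_a}\prod_b\Big(w-\frac{e_3}{\lambda_b}\Big)^{-l_b}\frac{dw}{w}
=\frac{e_3E^2}{8}\,[x^2]\prod_b\Big(1-\frac{x}{\lambda_b}\Big)^{-l_b}-\frac E8 ,
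\]
by the residue theorem. The two terms on the right come from $w=\infty$ and $w=0$. The first is the formula for $\GW_{0,2}$ in \cite[\S5.1]{CMT}, and $E=P_{1,1}$.

\end{document}
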